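\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\Lambda}
\def\Rc{\mathcal{R}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\Ent{\mathcal{S}}
\def\Shom{\mathcal{S}^{\rm hom}}
\def\K{\mathcal{K}}
\def\Zc{\mathcal{Z}}
\def\mA{{\sf A}}
\def\mB{{\sf B}}
\def\Fop{{\bf F}}
\def\Hhom{H^{\rm hom}}
\def\Hs{H^{\rm s}}
\def\Wc{\dot{\mathcal{W}}^{\rm c}}
\def\Wi{\dot{\mathcal{W}}^{1,2}}
\def\Wper{\mathcal{W}^{\rm per}}
\def\us{\bar{u}}
\def\usa{\bar{u}^{\rm s}}
\def\rcut{r_{\rm cut}}
\def\<{\langle}
\def\>{\rangle}
\def\detp{{\det}^{+}}
\def\dett{{\det}_2}
\DeclareMathOperator{\Tr}{Trace}

\title[Transition Rate of a Defect via Determinants]{A Determinant Proof of the
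Thermodynamic Limit \\ for the Transition Rate of a Crystalline Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun, Duong and Ortner showed that the harmonic formation free energy and
transition rate of a point defect, computed in a $d$-dimensional periodic cell
of diameter of order $N$, converge with error $O(N^{-d}\log^5 N)$. We give a
short proof under the same hypotheses, with the same limits, and with the
smaller error $O(N^{-d}\log N)$. The renormalised entropy is expressed through
a regularised Fredholm determinant, and both results follow from one estimate
on the rows of an explicit matrix.
\end{abstract}

\maketitle

\section{Introduction}
How many point defects a crystal contains, and how fast they move, depends on
vibrational entropy as well as on energy. Both are usually computed in a
periodic cell, so one needs to know that they converge as the cell grows, and at
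what speed. For the energy this was shown in \cite{EOS16}, and for the entropy
in the harmonic approximation by Braun, Duong and Ortner \cite{BDO20}. The aim
of this paper is a simpler proof of the two main theorems of \cite{BDO20}.

To describe the problem, let $\E_N$ be the energy of a cell containing one
defect, with a local minimiser $\us_N$ and an index-1 saddle point $\usa_N$.
At inverse temperature $\beta$, harmonic transition state theory (HTST)
\cite{Vin57} assigns to this pair the rate
\begin{equation}\label{eq:HTST}
  \K_N := \bigg(\frac{\detp \delta^2\E_N(\us_N)}{\detp \delta^2\E_N(\usa_N)}\bigg)^{1/2}
  \exp\Big(-\beta\big[\E_N(\usa_N)-\E_N(\us_N)\big]\Big),
\end{equation}
where $\detp$ is the product of the positive eigenvalues, with multiplicity.
The difficulty lies in the determinants. The strain around the defect decays
like $|\ell|^{-d}$ and just fails to be summable, so the limiting ratio cannot
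be expected to be an ordinary Fredholm determinant.

In \cite{BDO20} the entropy is written as a sum over sites and is renormalised
by subtracting the part linear in the strain. The sum is then controlled by
pointwise estimates for resolvents, on the lattice and in the cell, which are
inserted into contour integrals for the site entropies and their first two
variations. The saddle point requires in addition the approximation of two
eigenvalue problems.

We keep this renormalisation, but estimate no resolvents. The strain is square
summable, so the Hessian is a Hilbert--Schmidt perturbation of the homogeneous
one, relative to the energy norm. The renormalised entropy is therefore given by
a regularised determinant $\dett(I+T)$ and an absolutely convergent sum. The
entries of $T$ are explicit: a homogeneous Green's function times the local
change in stiffness. The same holds in the cell, with a matrix $T_N$. We show
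that the row of $T_N-T$ at site $\ell$ has norm $O((N+|\ell|)^{-d})$, and the
product formula for $\dett$ turns this into the convergence rate. The comparison
needs no invertibility. It therefore treats minima and saddle points together,
and Rouch\'e's theorem deduces from it the stability and index of the cell
problem.

Several ingredients come from earlier work. The site entropies, the counterterm
and the observation that it sums to zero in the cell are due to \cite{BDO20}.
Expressing a defect entropy by a Green's function determinant is classical in
lattice dynamics \cite{MMWI71,GJ83}. The determinant $\dett$ goes back to
Hilbert and Carleman, see \cite{Sim05}, and was used in \cite{BDW17} to
renormalise the transition rate of the two-dimensional Allen--Cahn equation.
The site decomposition has been developed further for surrogate models in
\cite{TWO24}, and for multilattices in \cite{TLW26}; we know of no second proof
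of the theorems of \cite{BDO20}. We use no lemma from that paper. Apart from
textbook operator theory, we quote only the results on the static problem
recalled in \S\,\ref{sec:static}, which \cite{BDO20} also takes as given.

\subsection*{Outline}
The model and the two theorems are stated in \S\,\ref{sec:results}. After the
preparations in \S\,\ref{sec:operators}, we construct the limit entropy in
\S\,\ref{sec:entropy}, prove convergence in \S\,\ref{sec:limit}, and treat the
transition rate in \S\,\ref{sec:saddle}. The appendix, \S\,\ref{sec:appendix},
contains short proofs of two known estimates.

\subsection*{General Notation}
We write $\delta\E$, $\delta^2\E$ for variations and $\<\cdot,\cdot\>$ for
duality pairings. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$
and $\|\cdot\|_2$. For an operator $A$ on lattice functions, $A_{xy}$ is its
matrix block at the sites $x,y$. The cell size $N$ is always sufficiently large,
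and constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$, on $\beta$, or
on lattice sites. We use the weights
\[
  \omega(\ell):=(1+|\ell|)^{-d},\qquad \omega_N(\ell):=(N+|\ell|)^{-d}.
\]
Splitting sums over a $d$-dimensional lattice at $|\ell|=N$ shows that
\begin{equation}\label{eq:sums}
  \sum_\ell\omega^2\lesssim1,\qquad
  \sum_\ell\omega_N^2\lesssim N^{-d},\qquad
  \sum_\ell\omega\,\omega_N\lesssim N^{-d}\log N.
\end{equation}

\section{Results}\label{sec:results}
The setting is that of \cite{BDO20}. Let $d\ge2$, let $\L=\mA\Z^d$ be a Bravais
lattice, and suppose that $\Rc:=(\L\setminus\{0\})\cap B_{\rcut}$ generates $\L$
over $\Z$. The strain of a displacement $u:\L\to\R^m$ is
\[
  Du(\ell):=\big(u(\ell+\rho)-u(\ell)\big)_{\rho\in\Rc}\in Y:=(\R^m)^\Rc .
\]
The site potentials $V_\ell\in C^p(Y)$, $p\ge4$, satisfy $V_\ell(0)=0$, and
$V_\ell=V$ for $|\ell|>\rcut$, where $V(a)=V((-a_{-\rho})_{\rho\in\Rc})$.

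\subsection{Supercell model}
Fix a non-singular matrix $\mB$ with columns in $\L$, and put
$\L_t:=\L\cap\mB(-t,t]^d$. Let $\Wper_N$ be the space of $2N\mB\Z^d$-periodic
displacements, with the inner product of $\ell^2(\L_N)$, and let $\Wper_{N,0}$
be the subspace with mean zero. For $u\in\Wper_N$ set
\[
  \E_N(u):=\sum_{\ell\in\L_N}V_\ell(Du(\ell)),\qquad H_N(u):=\delta^2\E_N(u).
\]
Let $\Hhom_N$ be the Hessian at $u=0$ when every $V_\ell$ is replaced by $V$.
The formation entropy and formation free energy are
\[
  \Ent_N(u):=-\tfrac12\log\detp H_N(u)+\tfrac12\log\detp\Hhom_N,\qquad
  \F_N(u):=\E_N(u)-\beta^{-1}\Ent_N(u).
\]

\subsection{Equilibria on the infinite lattice}\label{sec:static}
Let $\Wi:=\{u:Du\in\ell^2\}$, with seminorm $\|Du\|_{\ell^2}$. The subspace
$\Wc$ on which $Du$ has finite support is dense, and
$\E(u):=\sum_{\ell\in\L}V_\ell(Du(\ell))$ extends from $\Wc$ to a $C^2$
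functional on $\Wi$ \cite[Lemma 2.1]{EOS16}. Its Hessian $H(u)$ is given by
\[
  \<H(u)v,w\>=\sum_{\ell\in\L}\nabla^2V_\ell(Du(\ell))[Dv(\ell),Dw(\ell)].
\]
Replacing every $V_\ell$ by $V$ defines $\Hhom(u)$, and $\Hhom:=\Hhom(0)$. The
standing hypothesis is:

\smallskip\noindent
{\bf (STAB)} There are $\us\in\Wi$ and $c_0>0$ with $\delta\E(\us)=0$ and
$\<H(\us)v,v\>\ge c_0\|Dv\|_{\ell^2}^2$ for all $v\in\Wc$.
\smallskip

\noindent
Translating $v$ to infinity gives
\begin{equation}\label{eq:stabhom}
  \<\Hhom v,v\>\ge c_0\|Dv\|_{\ell^2}^2\qquad\text{for }v\in\Wc,
\end{equation}
and by density both inequalities hold on $\Wi$.

\begin{theorem}[{\cite[Thm 1]{EOS16}, \cite[Thm 2.1]{BO20}}]\label{th:static}
Assume \eqref{eq:stabhom}. Let $u\in\Wi$ be a critical point of $\E$ such that
$H(u)$ is an isomorphism from $\Wi/\R^m$ onto its dual. Then, for large $N$,
there are critical points $u_N\in\Wper_N$ of $\E_N$, and
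\begin{equation}\label{eq:static}
  |Du(\ell)|\lesssim\omega(\ell),\qquad
  \|Du_N-Du\|_{\ell^\infty(\L_N)}\lesssim N^{-d}.
\end{equation}
\end{theorem}

For $u=\us$ we denote these critical points by $\us_N$; they are the supercell
solutions considered in \cite{BDO20}. The truncation argument of \cite{EOS16},
which we repeat in \S\,\ref{sec:app:energy} to cover saddle points, gives the
convergence of the energy.

\begin{lemma}\label{th:energy}
In the situation of Theorem~\ref{th:static},
$|\E_N(u_N)-\E(u)|\lesssim N^{-d}$.
\end{lemma}

\subsection{Definition and convergence of the entropy}
Let $\Fop:=(\Hhom)^{-1/2}:\ell^2\to\Wi$; see \S\,\ref{sec:F}. Put
$\log^+t:=\log t$ for $t>0$ and $\log^+t:=0$ for $t<0$. Whenever the self-adjoint
operator $\Fop^*H(u)\Fop$ on $\ell^2$ is invertible, the site entropies of
\cite{BDO20} are
\[
  \Ent^+_\ell(u):=-\tfrac12\Tr\big[\log^+(\Fop^*H(u)\Fop)\big]_{\ell\ell}.
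\]
If the operator is positive we omit the superscript $+$. The same formula with
$\Hhom(u)$ defines $\Shom_\ell(u)$. The renormalised entropy is
\begin{equation}\label{eq:defS}
  \Ent^+(u):=\sum_{\ell\in\L}\Big(\Ent^+_\ell(u)-\<\delta\Shom_\ell(0),u\>\Big).
\end{equation}
Our first theorem is \cite[Thm 2.6]{BDO20}, with $\log N$ in place of $\log^5N$.

\begin{theorem}\label{th:main}
(1) The maps $u\mapsto\Ent_\ell(\us+u)$ and $u\mapsto\Shom_\ell(u)$ are defined
and of class $C^{p-2}$ on a ball about $0$ in $\Wi$, independent of $\ell$.

(2) The series \eqref{eq:defS} defining $\Ent(\us)$ converges absolutely.

(3) For large $N$, $H_N(\us_N)$ is positive definite on $\Wper_{N,0}$, and with
$\F(\us):=\E(\us)-\beta^{-1}\Ent(\us)$,
\[
  |\Ent_N(\us_N)-\Ent(\us)|\lesssim N^{-d}\log N,\qquad
  |\F_N(\us_N)-\F(\us)|\lesssim N^{-d}+\beta^{-1}N^{-d}\log N.
\]
\end{theorem}
\begin{proof}
See \S\,\ref{sec:entropy} for (1) and (2), and \S\,\ref{sec:limit} for (3).
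\end{proof}

\subsection{Defect migration}
As in \cite{BDO20}, suppose that there are $\usa\in\Wi$, a unit vector
$\bar\phi\in\ell^2$, and $\bar\lambda<0<c_0$ such that, with $\Hs:=H(\usa)$,
\begin{equation}\label{eq:saddle}
  \begin{gathered}
  \delta\E(\usa)=0,\qquad \Hs\bar\phi=\bar\lambda\bar\phi,\\
  \<\Hs v,v\>\ge c_0\|Dv\|_{\ell^2}^2\quad
  \text{for all }v\in\Wi\text{ with }\<v,\bar\phi\>=0 .
  \end{gathered}
\end{equation}
Here $\bar\phi$ acts on $\Wi$ through the eigenvalue equation, that is,
$\<v,\bar\phi\>=\bar\lambda^{-1}\<\Hs\bar\phi,v\>$. Our second theorem is
\cite[Thm 2.8]{BDO20}, with the same improvement.

\begin{theorem}\label{th:saddle}
Assume {\bf (STAB)} and \eqref{eq:saddle}.

(1) For large $N$ there is a critical point $\usa_N$ of $\E_N$ whose Hessian
$\Hs_N$ has an eigenvalue $\bar\lambda_N<0$, with unit eigenvector
$\bar\phi_N$, and is positive definite on the orthogonal complement of
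$\bar\phi_N$ in $\Wper_{N,0}$. Moreover,
\[
  \|D\usa_N-D\usa\|_{\ell^\infty(\L_N)}+\|\bar\phi_N-\bar\phi\|_{\ell^2(\L_N)}
  +|\bar\lambda_N-\bar\lambda|+|\E_N(\usa_N)-\E(\usa)|\lesssim N^{-d}.
\]

(2) The problem $\Hs\psi=\mu\Hhom\psi$ on $\Wi/\R^m$ has exactly one negative
eigenvalue $\bar\mu$, and the series for $\Ent^+(\usa)$ converges absolutely.
Define $\K:=\exp(-\beta\Delta\E+\Delta\Ent)$, where
\[
  \Delta\E:=\E(\usa)-\E(\us),\qquad
  \Delta\Ent:=\Ent^+(\usa)-\Ent(\us)-\tfrac12\log|\bar\mu|+\tfrac12\log|\bar\lambda|.
\]
Then the rates \eqref{eq:HTST} satisfy
$|\log(\K_N/\K)|\lesssim(\beta+\log N)N^{-d}$. If $\Delta\E>0$, as is assumed in
\cite{BDO20}, then uniformly in $\beta>0$,
\[
  |\K_N-\K|\lesssim N^{-d}\log N .
\]
\end{theorem}
\begin{proof}
Both parts are proved in \S\,\ref{sec:saddle}.
\end{proof}

\subsection{Discussion}
The remaining logarithm comes from the last sum in \eqref{eq:sums}, and we do
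not claim that it is necessary. Our argument does not give the pointwise decay
of individual site entropies, which \cite{BDO20} obtains along the way and which
is of independent use. Like that paper, we treat only defects that preserve the
number of atoms.

\section{Operator Estimates}\label{sec:operators}
\subsection{The operator $\Fop$}\label{sec:F}
Let $\hat w(k):=\sum_\ell e^{-ik\cdot\ell}w(\ell)$ for $k$ in the torus
$\B:=\R^d/2\pi\mA^{-T}\Z^d$, on which $|k|$ denotes the distance to $0$. The
symbols of $D$ and $\Hhom$ are
\[
  \hat D(k)a=\big((e^{ik\cdot\rho}-1)a\big)_{\rho\in\Rc},\qquad
  \hat h(k)=\hat D(k)^*\,\nabla^2V(0)\,\hat D(k).
\]
By \eqref{eq:stabhom}, and because $\Rc$ generates $\L$, we have
$\hat h\ge c_0\hat D^*\hat D\gtrsim|k|^2I$. Define
\[
  (\Fop w)(\ell):=\frac1{|\B|}\int_\B(e^{ik\cdot\ell}-1)\,\hat h(k)^{-1/2}\hat w(k)\,dk,
  \qquad G:=D\Fop .
\]
By Plancherel's theorem $\Fop$ is the operator of \cite{BDO20}, and
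$G:\ell^2(\L;\R^m)\to\ell^2(\L;Y)$ is bounded, with symbol $\hat D\hat h^{-1/2}$.
For $u\in\Wi$ we introduce the symmetric matrices
\begin{equation}\label{eq:WQ}
  W(\ell):=\nabla^2V_\ell(Du(\ell))-\nabla^2V(0),\qquad
  Q(\ell):=W(\ell)-\nabla^3V(0)[Du(\ell)],
\end{equation}
and regard $W$ and $Q$ as multiplication operators on $\ell^2(\L;Y)$.

\begin{lemma}\label{th:F}
$\Fop:\ell^2\to\Wi/\R^m$ is an isomorphism, $\Fop^*\Hhom\Fop=I$, and
$\Fop^*H(u)\Fop=I+G^*WG$.
\end{lemma}
\begin{proof}
The symbols show that $G^*\nabla^2V(0)G=I$. This gives both identities, and also
$\|w\|_{\ell^2}\lesssim\|Gw\|_{\ell^2}$, so $\Fop$ is injective with closed
range. Modulo constants the range contains each $v\in\ell^2$: take
$\hat w=\hat h^{1/2}\hat v$. Since $d\ge2$, it thus contains the dense subspace
$\Wc$.
\end{proof}

\subsection{Green's functions}
The operator $\Gamma:=GG^*$ is the convolution with a kernel $\Gamma(\ell)$ whose
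symbol $\hat\Gamma=\hat D\hat h^{-1}\hat D^*$ is bounded. In the cell, the plane
waves with $k\in\B_N:=\frac\pi N\mB^{-T}\Z^d/2\pi\mA^{-T}\Z^d$ form an
orthogonal basis, and $\Hhom_N$ has symbol $\hat h$. Hence $\Hhom_N$ is positive
definite on $\Wper_{N,0}$, and we can define
\[
  G_N:=D(\Hhom_N)^{-1/2}:\Wper_{N,0}\to\ell^2(\L_N;Y),\qquad \Gamma_N:=G_NG_N^* .
\]
The latter is the periodic convolution with
\[
  \Gamma_N(\ell)=\frac1{|\L_N|}\sum_{k\in\B_N\setminus\{0\}}e^{ik\cdot\ell}\,\hat\Gamma(k).
\]

\begin{lemma}\label{th:green}
We have $|\Gamma(\ell)|\lesssim\omega(\ell)$,
$\|\Gamma_N\|_{\ell^2(\L_N)}\lesssim1$, and
$\|\Gamma_N-\Gamma\|_{\ell^\infty(\L_{3N/2})}\lesssim N^{-d}$.
\end{lemma}
\begin{proof}
Estimates of this kind are known from \cite{EOS16,BO20}. A direct proof is given
in \S\,\ref{sec:app:green}.
\end{proof}

\subsection{Regularised determinants}
For a Hilbert--Schmidt operator $A$ on a (complexified) Hilbert space, one
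defines
\begin{equation}\label{eq:det2}
  \dett(I+A):=\prod_j(1+\alpha_j)e^{-\alpha_j}.
\end{equation}
Here $\alpha_j$ are the non-zero eigenvalues with algebraic multiplicity, which
satisfy $\sum|\alpha_j|^2\le\|A\|_2^2$. Thus $z\mapsto\dett(I+zA)$ is entire,
$\dett(I+AB)=\dett(I+BA)$ for bounded $B$, and
$\det(I+A)=\dett(I+A)e^{\Tr A}$ in finite dimensions. We use two further
standard facts. The map $A\mapsto\dett(I+A)$ is Lipschitz continuous on bounded
sets in the norm $\|\cdot\|_2$ \cite[Thm 9.2]{Sim05}, and for Hilbert--Schmidt
$A,X$ (see, e.g., \cite{BCG21}),
\begin{equation}\label{eq:product}
  \dett\big((I+A)(I+X)\big)=\dett(I+A)\,\dett(I+X)\,e^{-\Tr(AX)}.
\end{equation}

\begin{lemma}\label{th:det}
If $\|A\|_2,\|X\|_2\le M$ then, with a constant depending only on $M$,
\[
  \big|\dett(I+A+X)-\dett(I+A)\big|\lesssim\|AX\|_1+\|X\|_2^2 .
\]
\end{lemma}
\begin{proof}
The operators $I+A+X$ and $(I+A)(I+X)$ differ by $AX$, and
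$\|AX\|_2\le\|AX\|_1\le M^2$. By Lipschitz continuity, $\dett(I+A+X)$ therefore
equals the right-hand side of \eqref{eq:product} up to $O(\|AX\|_1)$. There,
$\dett(I+A)$ is bounded and $e^{-\Tr(AX)}=1+O(\|AX\|_1)$. Finally,
$\dett(I+X)=1+O(\|X\|_2^2)$ by \eqref{eq:det2}, since
$(1+\alpha)e^{-\alpha}=1+O(|\alpha|^2)$ for $|\alpha|\le M$.
\end{proof}

\section{Construction of $\Ent$}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
The map $u\mapsto W$ is $C^{p-2}$ from $\Wi$ to $\ell^\infty$, because
$\|Du\|_{\ell^\infty}\le\|Du\|_{\ell^2}$ and only finitely many distinct
functions $\nabla^2V_\ell\in C^{p-2}$ occur. Hence
$u\mapsto\Fop^*H(u)\Fop=I+G^*WG$ is $C^{p-2}$ in the operator norm. Its value at
$\us$ is positive and invertible, by {\bf (STAB)} and Lemma~\ref{th:F}. Such
operators form an open set of self-adjoint operators, on which the logarithm is
analytic. The same argument applies to $\Fop^*\Hhom(u)\Fop$, which equals $I$ at
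$u=0$.
\end{proof}

The derivative of the logarithm at $I$ is the identity map. Since
$W-Q=\nabla^3V(0)[Du]$, the chain rule gives
\begin{equation}\label{eq:counterterm}
  \<\delta\Shom_\ell(0),u\>=-\tfrac12\Tr\big[G^*(W-Q)G\big]_{\ell\ell}.
\end{equation}
Theorem~\ref{th:main}(2) is the case $u=\us$ of the next statement, which needs
no decay beyond $Du\in\ell^2$.

\begin{proposition}\label{th:formula}
Let $u\in\Wi$ be such that $\Fop^*H(u)\Fop$ is invertible. Then this operator
has finitely many negative eigenvalues $\mu_1,\dots,\mu_\nu$, counted with
multiplicity, the series \eqref{eq:defS} converges absolutely, and
\begin{equation}\label{eq:formula}
  \Ent^+(u)=-\tfrac12\log|\Zc|+\tfrac12\sum_{j=1}^\nu\log|\mu_j|,\qquad
  \Zc:=\dett(I+\Gamma W)\exp\Big(\sum_{\ell\in\L}\Tr\big(\Gamma(0)Q(\ell)\big)\Big)\ne0 .
\end{equation}
\end{proposition}
\begin{proof}
For $|\ell|>\rcut$, Taylor's theorem gives $|W(\ell)|\lesssim|Du(\ell)|$ and
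$|Q(\ell)|\lesssim|Du(\ell)|^2$. So $W$ is Hilbert--Schmidt and $Q$ is of trace
class. The self-adjoint operator $K:=G^*WG$ thus has square-summable eigenvalues
$\kappa_j\ne-1$, only finitely many of which lie below $-1$. The function
$f(\kappa):=\log^+(1+\kappa)-\kappa$ is $O(\kappa^2)$ near $0$, so $f(K)$ is of
trace class. By Lemma~\ref{th:F} and \eqref{eq:counterterm},
\[
  \Ent^+_\ell(u)-\<\delta\Shom_\ell(0),u\>=-\tfrac12\Tr\big[f(K)+G^*QG\big]_{\ell\ell}.
\]
The diagonal of a trace class operator is absolutely summable, and its sum is
the trace. It remains to note that
$\Tr(G^*QG)=\Tr(\Gamma Q)=\sum_\ell\Tr(\Gamma(0)Q(\ell))$, that
$\dett(I+\Gamma W)=\dett(I+K)\neq0$, and that by \eqref{eq:det2},
\[
  \log|\dett(I+K)|=\sum_j\big(\log|1+\kappa_j|-\kappa_j\big)
  =\Tr f(K)+\sum_{j=1}^\nu\log|\mu_j| . \qedhere
\]
\end{proof}

\section{Thermodynamic Limit of the Cell Problem}\label{sec:limit}
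Minimisers and saddle points are both covered by the following result.

\begin{proposition}\label{th:limit}
Let $u$ and $\mu_1,\dots,\mu_\nu$ be as in Proposition~\ref{th:formula}, and
suppose that $u$ and $u_N\in\Wper_N$ satisfy \eqref{eq:static}. For large $N$,
the restriction of $H_N(u_N)$ to $\Wper_{N,0}$ is invertible and has exactly
$\nu$ negative eigenvalues $\lambda_{N,j}$, counted with multiplicity, and
\[
  \Ent_N(u_N)=\Ent^+(u)+\tfrac12\sum_{j=1}^\nu\big(\log|\lambda_{N,j}|-\log|\mu_j|\big)
  +O(N^{-d}\log N).
\]
\end{proposition}

Define $W_N,Q_N$ on $\L_N$ by \eqref{eq:WQ} with $u_N$ in place of $u$, and set
them to zero elsewhere. Then
\begin{equation}\label{eq:coeff}
  |W|+|W_N|\lesssim\omega,\quad |W_N-W|\lesssim\omega_N,\qquad
  |Q|+|Q_N|\lesssim\omega^2,\quad |Q_N-Q|\lesssim\omega\,\omega_N .
\end{equation}
Indeed, on $\L_N$ we have $|Du_N-Du|\lesssim\omega_N\le\omega$. The bounds follow
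there because $W(\ell)$ and $Q(\ell)$ are $C^2$ functions of the strain which,
for $|\ell|>\rcut$, vanish at $0$ to first and second order, respectively.
Outside $\L_N$ they follow from $\omega\lesssim\omega_N$.

\subsection{Comparison of determinants}
The main step of the paper is the next lemma.

\begin{lemma}\label{th:compare}
The entire functions $g(z):=\dett(I+z\Gamma W)$ and
$g_N(z):=\dett(I+z\Gamma_NW_N)$ satisfy
\[
  \sup_{|z|\le1}|g_N(z)-g(z)|\lesssim N^{-d}\log N .
\]
\end{lemma}
\begin{proof}
Let $T:=\Gamma W$, and let $T_N$ be $\Gamma_NW_N$ extended by zero to
$\ell^2(\L;Y)$, which does not change $g_N$. Thus $T_{xy}=\Gamma(x-y)W(y)$, while
$(T_N)_{xy}=\Gamma_N(x-y)W_N(y)$ for $x,y\in\L_N$ and all other blocks vanish.
Put $X:=T_N-T$, and let $P_x$ be the projection onto the site $x$. We claim that
the columns of $T$ and the rows of $X$ obey
\begin{equation}\label{eq:rows}
  \|TP_x\|_2\lesssim\omega(x),\qquad \|P_xX\|_2\lesssim\omega_N(x).
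\end{equation}
The first bound holds because $\Gamma$ is bounded and $|W|\lesssim\omega$. For
the second we use Lemma~\ref{th:green} and \eqref{eq:coeff} in three cases.
\begin{itemize}
\item If $x\in\L_N$ and $y\in\L_{N/2}$, then $x-y\in\L_{3N/2}$, so
\begin{align*}
  |X_{xy}|&\le|(\Gamma_N-\Gamma)(x-y)|\,|W_N(y)|+|\Gamma(x-y)|\,|(W_N-W)(y)|\\
  &\lesssim N^{-d}\big(\omega(y)+\omega(x-y)\big).
\end{align*}
\item If $x\in\L_N$ and $y\notin\L_{N/2}$, then
$|W_N(y)|+|W(y)|\lesssim N^{-d}$, so
\[
  |X_{xy}|\lesssim N^{-d}\big({\bf 1}_{\L_N}(y)\,|\Gamma_N(x-y)|+\omega(x-y)\big).
\]
\item If $x\notin\L_N$, then $X_{xy}=-T_{xy}$. One of $|y|$ and $|x-y|$ is at
least $|x|/2$, so
\[
  |X_{xy}|\lesssim\omega(x-y)\,\omega(y)\lesssim\omega(x)\big(\omega(y)+\omega(x-y)\big).
\]
\end{itemize}
In each case the prefactor is $O(\omega_N(x))$, and the bracket is square
summable in $y$, uniformly in $x$ and $N$. This proves \eqref{eq:rows}. Now
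\eqref{eq:sums} gives $\|T\|_2\lesssim1$ and
\[
  \|X\|_2^2=\sum_x\|P_xX\|_2^2\lesssim N^{-d},\qquad
  \|TX\|_1\le\sum_x\|TP_x\|_2\,\|P_xX\|_2\lesssim N^{-d}\log N .
\]
Apply Lemma~\ref{th:det} to $zT$ and $zX$.
\end{proof}

\subsection{Index and entropy}
\begin{proof}[Proof of Proposition~\ref{th:limit}]
Let $K:=G^*WG$ and $K_N:=G_N^*W_NG_N$. These operators are self-adjoint,
$g(z)=\dett(I+zK)$, and $g_N(z)=\dett(I+zK_N)$. On $\Wper_{N,0}$,
\begin{equation}\label{eq:congruence}
  (\Hhom_N)^{-1/2}H_N(u_N)(\Hhom_N)^{-1/2}=I+K_N .
\end{equation}

{\it Step 1: Index.} By \eqref{eq:det2}, the zeros of $g$ are the real numbers
$-1/\kappa$, where $\kappa$ runs through the non-zero eigenvalues of $K$ with
multiplicity. Those in the disc $|z-\frac12|<\frac12$ correspond to
$\kappa<-1$, so there are $\nu$ of them. None lies on its boundary, since
$g(0)=1$ and $I+K$ is invertible. By Lemma~\ref{th:compare} and Rouch\'e's
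theorem, for large $N$ the function $g_N$ also has $\nu$ zeros in the disc and
none on its boundary. Hence $I+K_N$ is invertible and has $\nu$ negative
eigenvalues. By \eqref{eq:congruence} and Sylvester's law of inertia, the same
is true of $H_N(u_N)$ on $\Wper_{N,0}$.

{\it Step 2: Entropy.} Constants lie in the kernels of $H_N(u_N)$ and $\Hhom_N$,
so \eqref{eq:congruence} gives
\[
  \Ent_N(u_N)=-\tfrac12\log|\Zc_N|+\tfrac12\sum_{j=1}^\nu\log|\lambda_{N,j}|,\qquad
  \Zc_N:=\det(I+K_N)=g_N(1)\,e^{\Tr(\Gamma_NW_N)}.
\]
Periodicity implies $\sum_{\ell\in\L_N}Du_N(\ell)=0$. Therefore
$\sum_\ell W_N(\ell)=\sum_\ell Q_N(\ell)$, and
\[
  \Tr(\Gamma_NW_N)=\sum_{\ell\in\L}\Tr\big(\Gamma_N(0)Q_N(\ell)\big)
  =\sum_{\ell\in\L}\Tr\big(\Gamma(0)Q(\ell)\big)+O(N^{-d}\log N),
\]
by Lemma~\ref{th:green}, \eqref{eq:coeff} and \eqref{eq:sums}. Together with
Lemma~\ref{th:compare} at $z=1$, this shows $\Zc_N=\Zc+O(N^{-d}\log N)$. As
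$\Zc\ne0$, we may take logarithms and conclude by \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Apply Proposition~\ref{th:limit} to $\us$ and $\us_N$, for which $\nu=0$, and
use Lemma~\ref{th:energy} for the energy.
\end{proof}

\section{Thermodynamic Limit of the HTST Rate}\label{sec:saddle}
By \eqref{eq:saddle}, the form $\<\Hs\cdot,\cdot\>$ is negative on $\bar\phi$ and
coercive on the closed hyperplane $\{v:\<\Hs\bar\phi,v\>=0\}$. These two
subspaces are $\Hs$-orthogonal and span $\Wi/\R^m$. Hence $\Hs$ is an
isomorphism from $\Wi/\R^m$ onto its dual, of Morse index one. By
Lemma~\ref{th:F}, $\Fop^*\Hs\Fop$ is invertible and has exactly one negative
eigenvalue $\bar\mu$. Substituting $\psi=\Fop w$ identifies its eigenvalues with
those of $\Hs\psi=\mu\Hhom\psi$.

Theorem~\ref{th:static} now supplies $\usa_N$, and Propositions~\ref{th:formula}
and~\ref{th:limit} apply with $\nu=1$. In this section $W$ and $W_N$ are
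formed from $\usa$ and $\usa_N$.

\begin{proof}[Proof of Theorem~\ref{th:saddle}(1)]
The bounds for the strain and the energy are \eqref{eq:static} and
Lemma~\ref{th:energy}. By Proposition~\ref{th:limit}, $\Hs_N$ has one simple
negative eigenvalue $\bar\lambda_N$, with unit eigenvector $\bar\phi_N$, and its
other eigenvalues on $\Wper_{N,0}$ are positive. It remains to estimate this
eigenpair.

{\it Step 1: Decay of $\bar\phi$.} The eigenvalue equation reads
$(\Hhom-\bar\lambda)\bar\phi=f$ with $f:=-D^*WD\bar\phi$. Since
$|W|\lesssim\omega$ and $\bar\phi\in\ell^2$, we have $f/\omega\in\ell^2$; that
is, $\hat f$ belongs to the Sobolev space $H^d(\B)$. The multiplier
$(\hat h-\bar\lambda)^{-1}$ is smooth, because $\hat h\ge0>\bar\lambda$, and so
preserves $H^d(\B)$. Thus $\bar\phi/\omega\in\ell^2$, and
$\phi_N:={\bf 1}_{\L_{N/2}}\bar\phi$ satisfies
$\|\phi_N-\bar\phi\|_{\ell^2}\lesssim N^{-d}$.

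{\it Step 2: Approximation.} Regard $\phi_N$ also as an element of $\Wper_N$.
For large $N$ its support does not interact with the periodic images, so on
$\L_N$
\[
  r_N:=(\Hs_N-\bar\lambda)\phi_N=(\Hs-\bar\lambda)(\phi_N-\bar\phi)+D^*(W_N-W)D\phi_N .
\]
Step 1 and \eqref{eq:coeff} give $\|r_N\|_{\ell^2(\L_N)}\lesssim N^{-d}$. Write
$\phi_N=a_N\bar\phi_N+\phi_N^\perp$ with $\phi_N^\perp\perp\bar\phi_N$, choosing
the sign of $\bar\phi_N$ so that $a_N\ge0$. As $\Hs_N$ is non-negative on the
orthogonal complement of $\bar\phi_N$,
\[
  a_N^2\,|\bar\lambda_N-\bar\lambda|^2+|\bar\lambda|^2\,\|\phi_N^\perp\|_{\ell^2(\L_N)}^2
  \le\|r_N\|_{\ell^2(\L_N)}^2\lesssim N^{-2d}.
\]
Since $\|\phi_N\|_{\ell^2(\L_N)}=1+O(N^{-d})$, it follows that
$a_N=1+O(N^{-d})$. Hence
$|\bar\lambda_N-\bar\lambda|+\|\bar\phi_N-\phi_N\|_{\ell^2(\L_N)}\lesssim N^{-d}$,
and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:saddle}(2)]
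The assertions about $\bar\mu$ and $\Ent^+(\usa)$ were established at the start
of this section. Write \eqref{eq:HTST} as
$\K_N=\exp(-\beta\Delta\E_N+\Delta\Ent_N)$, where
$\Delta\E_N:=\E_N(\usa_N)-\E_N(\us_N)$ and
$\Delta\Ent_N:=\Ent_N(\usa_N)-\Ent_N(\us_N)$. Lemma~\ref{th:energy},
Proposition~\ref{th:limit} at both critical points, and part (1) yield
\[
  |\Delta\E_N-\Delta\E|\lesssim N^{-d},\qquad
  |\Delta\Ent_N-\Delta\Ent|\lesssim N^{-d}\log N .
\]
This proves the bound on $\log(\K_N/\K)$. If $\Delta\E>0$, then
$\Delta\E_N\ge\Delta\E/2$ for large $N$, and the mean value theorem gives
\[
  |\K_N-\K|\lesssim|\Delta\Ent_N-\Delta\Ent|+\beta e^{-\beta\Delta\E/2}\,|\Delta\E_N-\Delta\E|
  \lesssim N^{-d}\log N. \qedhere
\]
\end{proof}

\section{Appendix}\label{sec:appendix}
\subsection{Proof of Lemma~\ref{th:green}}\label{sec:app:green}
The bound on $\|\Gamma_N\|_{\ell^2(\L_N)}$ follows from Parseval's identity. The
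symbols $\hat D$ and $\hat h$ are smooth and vanish at $0$ to first and second
order, and $|\hat h^{-1}|\lesssim|k|^{-2}$. The Leibniz rule therefore gives
$|\nabla^j\hat\Gamma(k)|\lesssim|k|^{-j}$ for each $j\ge0$.

Choose $r>0$ so small that $|k|$ is smooth on $\{0<|k|\le2r\}$ and that
$|k|\ge2r/N$ on $\B_N\setminus\{0\}$ for all $N$. Let $\chi$ be smooth, with
$\chi=0$ on $[0,r]$ and $\chi=1$ on $[2r,\infty)$. For $R\ge1$ let $\gamma_R$ be
the kernel with symbol $\chi(R|k|)\hat\Gamma(k)$. This symbol differs from
$\hat\Gamma$ only on a set of measure $O(R^{-d})$. It is smooth, and its
derivatives of order $d+1$ have $L^1$ norm at most
$C\int_{|k|\ge r/R}|k|^{-d-1}\,dk\lesssim R$. Hence, integrating by parts for
the second bound,
\begin{equation}\label{eq:cutoff}
  |\Gamma(\ell)-\gamma_R(\ell)|\lesssim R^{-d},\qquad
  |\gamma_R(\ell)|\lesssim R\,(1+|\ell|)^{-d-1}.
\end{equation}
The choice $R=1+|\ell|$ gives $|\Gamma(\ell)|\lesssim\omega(\ell)$. For $R=N$ the
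symbol vanishes at $0$ and agrees with $\hat\Gamma$ on the rest of $\B_N$, so
Poisson summation gives
$\Gamma_N(\ell)=\sum_{n\in\Z^d}\gamma_N(\ell+2N\mB n)$. If $\ell\in\L_{3N/2}$,
then $|\ell+2N\mB n|\gtrsim N|n|$, and \eqref{eq:cutoff} yields
\[
  |\Gamma_N(\ell)-\Gamma(\ell)|\lesssim N^{-d}+N\sum_{n\ne0}(N|n|)^{-d-1}\lesssim N^{-d}.
  \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{th:energy}}\label{sec:app:energy}
Since $d\ge2$ and $|Du|\lesssim\omega$, summing along lattice paths shows that
the oscillation of $u$ on $\{R\le|\ell|\le4R\}$ is $O(R^{1-d})$. Summing over
dyadic $R$ and subtracting a constant, we may assume
$|u(\ell)|\lesssim(1+|\ell|)^{1-d}$. Let $\eta$ be smooth, equal to $1$ near $0$
and supported in $\mB(-\frac12,\frac12)^d$, and put
$v_N(\ell):=\eta(\ell/N)u(\ell)$. The product rule for differences gives
$|Dv_N-Du|\lesssim\omega_N$.

We can regard $v_N$ as an element of both $\Wc$ and $\Wper_N$, and
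$\E(v_N)=\E_N(v_N)$ for large $N$. Expand $\E$ about its critical point $u$ and
$\E_N$ about its critical point $u_N$. All strains involved are uniformly
bounded, so by \eqref{eq:sums} and \eqref{eq:static},
\begin{align*}
  |\E_N(u_N)-\E(u)|&\le|\E_N(v_N)-\E_N(u_N)|+|\E(v_N)-\E(u)|\\
  &\lesssim\|Dv_N-Du_N\|_{\ell^2(\L_N)}^2+\|Dv_N-Du\|_{\ell^2(\L)}^2\lesssim N^{-d}.
  \tag*{\qedsymbol}
\end{align*}

\end{document}
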